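\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\avms}{\mathsf{avms}}
\newcommand{\mavms}{\mathsf{mavms}}
\newcommand{\ctp}{\mathsf{ctp}}
\newcommand{\fsp}{\mathsf{fsp}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\cB}{\mathcal{B}}

\title{\textbf{A greedy proof that mixed search against an agile and visible
fugitive is monotone}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Mescoff, Paul and Thilikos proved that five invariants of a graph coincide: the
least width of a loose tree-decomposition, the Cartesian tree product number,
the largest order of a tight bramble, the mixed search number against an agile
and visible fugitive, and the monotone version of that number. We give a short,
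self-contained proof of their theorem. The difficult step is to find a tight
bramble of large order, and we do this greedily: take a minimum cover of the
sets chosen so far, and add the component of its complement that is hardest to
search. If two of the chosen sets did not touch, each would be harder than the
other. The argument needs neither Menger's theorem nor any gluing of
decompositions.
\end{abstract}

\section{Introduction}

In a \emph{search game}, a team of searchers tries to trap a fugitive that moves
through a graph. The subject goes back to Parsons~\cite{Parsons}, and
\cite{FT} surveys its many variants. In \emph{mixed search}~\cite{BS}, the
fugitive lives on the edges, and a searcher can be placed on a vertex, removed,
or slid along an edge. A game is \emph{monotone} if the optimal number of
searchers can win without ever letting the fugitive back into the cleared part
of the graph.

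Monotonicity usually comes with a min-max theorem for a width parameter. For
node search against an agile and visible fugitive, this is the duality between
treewidth and brambles, due to Seymour and Thomas~\cite{ST}. For mixed search
against such a fugitive, it is the theorem of Mescoff, Paul and
Thilikos~\cite{MPT}. There the obstructions are \emph{tight brambles}, and the
parameter is the \emph{Cartesian tree product number}, which is Colin de
Verdi\`ere's \emph{largeur d'arborescence}~\cite{CdV,Holst}.

The hard part of both theorems is the existence of the bramble, and the known
proofs obtain it by combining decompositions. The proof in~\cite{MPT} adapts
that of Bellenbaum and Diestel~\cite{BD}. It runs a reverse induction over all
brambles, and at each step it rebuilds decompositions along paths given by
Menger's theorem and amalgamates them. Mazoit's proof for
treewidth~\cite{Mazoit} replaces the induction by a minimal family that meets
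every partial decomposition, but keeps a gluing lemma based on Menger's theorem.
The frameworks of~\cite{AMNT,LMT,DO} use submodularity instead, and they too
uncross and merge partial decompositions.

\paragraph{Our results.}
We prove the whole theorem of~\cite{MPT} without combining decompositions. We
express monotone searching by a rule for erasing vertices one at a time. After
numbering the vertices, we measure the difficulty of a set by its
\emph{residue}, the largest vertex that is left when the set is erased as well
as possible. A residue is a vertex of its own set, so two disjoint sets never
have the same positive residue. This absence of ties allows us to write the
bramble down greedily (Section~\ref{sec_greedy}). The erasing rule also gives the
minor model and the monotone strategy directly. Thus the \emph{full}
decompositions of~\cite{MPT} and their separation lemmas are not needed, nor is
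a separate treatment of one-vertex bramble elements.

As far as we know, the residue and the greedy construction are new. The other
ingredients are not. Minimum covers are used to exclude small separators
in~\cite{ST,BD,MPT}, and Lemma~\ref{lem_shift} is an instance of the usual
submodular uncrossing~\cite{BS,AMNT}. The erasing rule is a form of the
zero forcing rule by which Barioli et al.~\cite{Barioli} describe the largeur
d'arborescence. The bags in Lemma~\ref{lem_loose} come from~\cite{MPT}, and
Lemmas~\ref{lem_helly} and~\ref{lem_escape} adapt the standard arguments for
brambles~\cite{ST,MPT}. The only result that we use without proof is the Helly
property: pairwise intersecting subtrees of a finite tree have a common node.

\section{Preliminaries}

\subsection{Basic concepts}

Throughout, $k\geq 1$ is an integer and $G=(V,E)$ is a finite simple graph with
$V=\{1,\dots,n\}$. As in~\cite{MPT}, we assume $E\neq\emptyset$. We write
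$[k]=\{1,\dots,k\}$, $X+v=X\cup\{v\}$ and $X-v=X\setminus\{v\}$.

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a
neighbour in $X$, and let $d(X)=|N(X)|$. The function $d$ is \emph{submodular}:
\begin{equation}\label{eq_sub}
d(X\cap Y)+d(X\cup Y)\leq d(X)+d(Y).
\end{equation}
Indeed, the set $N[X]=X\cup N(X)$ has size $|X|+d(X)$, and we have
$N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$.

A non-empty set $X$ is \emph{connected} if $G[X]$ is. The \emph{components} of a
set $Y$ are its maximal connected subsets, and a \emph{part} of $Y$ is a union
of components of $Y$. If $P$ is a part of $Y$, then $N(P)\subseteq N(Y)$.

\subsection{Cartesian tree product number}

A \emph{model} of $G$ in a graph $H$ is a family $(\rho(x))_{x\in V}$ of disjoint
connected subsets of $V(H)$ such that $H$ has an edge between $\rho(x)$ and
$\rho(y)$ whenever $xy\in E$. If a model exists, $G$ is a \emph{minor} of $H$.
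For a tree $T$, the graph $T\Box K_k$ has vertex set $V(T)\times[k]$. Its edges
are the pairs $(t,i)(t,j)$ with $i\neq j$ and the pairs $(t,i)(t',i)$ with
$tt'\in E(T)$.

\begin{definition}
The \emph{Cartesian tree product number} $\ctp(G)$ is the least $k$ such that
$G$ is a minor of $T\Box K_k$ for some tree $T$.
\end{definition}

\subsection{Loose tree-decompositions}

\begin{definition}[\cite{MPT}]
A \emph{loose tree-decomposition} of $G$ is a tree $T$ together with \emph{bags}
$\chi(t)\subseteq V$, for $t\in V(T)$, such that:
\begin{enumerate}
\item[\textup{(L1)}] the nodes whose bags contain a given vertex form a
non-empty subtree;
\item[\textup{(L2)}] each edge of $G$ is contained in $\chi(t)\cup\chi(t')$ for
some $tt'\in E(T)$;
\item[\textup{(L3)}] for each $tt'\in E(T)$, at most one edge of $G$ joins
$\chi(t)\setminus\chi(t')$ to $\chi(t')\setminus\chi(t)$.
\end{enumerate}
Its \emph{width} is the largest size of a bag.
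\end{definition}

\subsection{Tight brambles}

Two vertex sets \emph{touch} if they intersect or are joined by at least two
edges. A \emph{cover} of a family of sets is a vertex set that meets all its
members.

\begin{definition}[\cite{MPT}]
A \emph{tight bramble} is a family of connected sets that touch pairwise and
have at least two vertices each. Its \emph{order} is the minimum size of a
cover.
\end{definition}

\subsection{Mixed search games}

The searchers occupy a set $S\subseteq V$, and the fugitive occupies an edge. A
\emph{move} $(S,S')$ of the searchers is one of the following, where $x\in S$
and $y\notin S$: a \emph{placement} $S'=S+y$, a \emph{removal} $S'=S-x$, or a
\emph{slide} $S'=S-x+y$ along an edge $xy$. A placement or a slide
\emph{clears} the edges between $y$ and $S$. A removal clears nothing.

A \emph{pathway} is a sequence $f_1,\dots,f_t$ of edges, $t\geq2$, in which any
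two consecutive edges share exactly one vertex, their \emph{junction}. It is
\emph{$(S,S')$-avoiding} if it has no junction in $S\cap S'$ and does not cross
a sliding searcher. The latter means that, for a slide from $x$ to $y$, the edge
$xy$ can occur only as $f_1$, left through $y$, or as $f_t$, entered through
$x$. The \emph{fugitive space} $\fsp(S,e,S')$ consists of $e$, unless the move
clears it, and of the edges not contained in $S'$ that can be reached from $e$
by an $(S,S')$-avoiding pathway.

A \emph{search strategy} assigns to every pair $(S,e)$ a set $S'$ such that
$(S,S')$ is a move. A \emph{fugitive strategy} specifies an edge $e_1$ and a
member of every non-empty $\fsp(S,e,S')$. Together they generate a \emph{play}
$S_0=\emptyset,e_1,S_1,e_2,\dots$, in which $S_i$ is the answer to
$(S_{i-1},e_i)$ and $e_{i+1}$ is the chosen member of $\fsp(S_{i-1},e_i,S_i)$.
The play ends with a capture when this set is empty. A search strategy is
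\emph{winning} if all its plays end, and its \emph{cost} is the largest $|S_i|$
in its plays. It is \emph{monotone} if, in all its plays, no $e_i$ is cleared by
a move $(S_{j-1},S_j)$ with $j<i$. We write $\avms(G)$ for the least cost of a
winning strategy, and $\mavms(G)$ for the least cost of a monotone winning
strategy.\footnote{We have spelled out two points that are intended
in~\cite{MPT}. First, the direction in which the fugitive may use the edge of a
slide is only shown in a figure there. Some such condition is necessary, as
otherwise one searcher could not search a path with two edges. Second,
monotonicity concerns the moves prior to step $i$, so it requires $j<i$ and not
$j\leq i$.}

\subsection{Erasing vertices}

\begin{definition}
A vertex $v$ is \emph{erasable} from a set $Y$ if it lies in a part $P$ of $Y$
with $d(P)\leq k$ and $d(P-v)\leq k$. The set $Y$ \emph{reduces to} $R$ if $R$
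is obtained from $Y$ by deleting zero or more vertices in turn, each erasable
from the current set. The graph $G$ is \emph{$k$-erasable} if $V$ reduces to
$\emptyset$.
\end{definition}

\begin{observation}\label{obs}
\textup{(i)} A vertex $v\in Y$ is erasable from $Y$ if and only if the component
$C$ of $Y$ containing $v$ satisfies $d(C)\leq k$ and $d(C-v)\leq k$.
\textup{(ii)} If $U\subseteq W$ and $d(Y)\leq k$ for all $Y$ with
$U\subseteq Y\subseteq W$, then $W$ reduces to $U$.
\end{observation}
\begin{proof}
For (i), if $P$ is a part of $Y$ containing $v$, then $C$ is a part of $P$ and
$C-v$ is a part of $P-v$. For (ii), take $P=Y$ at each step.
\end{proof}

When $G$ is $k$-erasable, we fix an order in which $V$ is erased. We let $C_v$
be the component containing $v$ of the set that remains just before $v$ is
erased. Every component of $V$, and every component of a set $C_v-v$, is equal
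to $C_w$, where $w$ is its first vertex to be erased. The vertices of $N(C_w)$
are erased before $w$. If there are any, we let $p(w)$ be the last of them.

\begin{lemma}\label{lem_order}
If $G$ is $k$-erasable, then for each $v\in V$ there is a set
$Q_v\supseteq N(C_v-v)$ of size at most $k$ such that either
\[
Q_v=N(C_v)+v\qquad\text{or}\qquad Q_v=N(C_v)-u_v+v,
\]
where $u_v$ is a vertex of $N(C_v)$ whose only neighbour in $C_v$ is $v$.
Moreover, $N(C_w)\subseteq Q_{p(w)}$ whenever $p(w)$ is defined.
\end{lemma}
\begin{proof}
If $d(C_v)<k$, take the first form. If $d(C_v)=k$, then a suitable $u_v$ exists
and we take the second form. Indeed, otherwise each vertex of $N(C_v)$ has a
neighbour in $C_v-v$. Then $C_v-v\neq\emptyset$, so $v$ has a neighbour in it
too, and $d(C_v-v)=k+1$, contrary to Observation~\ref{obs}(i).

Just after $v=p(w)$ is erased, $C_w$ is a component of the remaining set, and
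it is adjacent to $v$. So it is a component of $C_v-v$, and
$N(C_w)\subseteq N(C_v-v)\subseteq Q_v$.
\end{proof}

\section{The min-max theorem and monotonicity}

The first five conditions below are those of~\cite[Theorem~1]{MPT}.\footnote{The
words ``width $k$'' there mean ``width at most $k$''. For $k\leq n$ the two
readings agree, since adding one vertex to all bags preserves (L1)--(L3) and
raises the width by at most one.}

\begin{theorem}\label{th_main}
For a graph $G$ with at least one edge and an integer $k\geq1$, the following
are equivalent:
\begin{enumerate}
\item $G$ has a loose tree-decomposition of width at most $k$;
\item $G$ is a minor of $T\Box K_k$ for some tree $T$, that is, $\ctp(G)\leq k$;
\item $G$ has no tight bramble of order greater than $k$;
\item $\avms(G)\leq k$;
\item $\mavms(G)\leq k$;
\item $G$ is $k$-erasable.
\end{enumerate}
\end{theorem}

Section~\ref{sec_products} proves $(6\Rightarrow2\Rightarrow1\Rightarrow3)$, and
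Section~\ref{sec_greedy} proves the central implication $(3\Rightarrow6)$.
Sections~\ref{sec_escape} and~\ref{sec_strategy} prove $(4\Rightarrow3)$ and
$(6\Rightarrow5)$. As $(5\Rightarrow4)$ holds by definition, the theorem
follows.

\subsection{Tree products and loose tree-decompositions}\label{sec_products}

\begin{lemma}\label{lem_minor}
If $G$ is $k$-erasable, then it is a minor of $T\Box K_k$ for some tree $T$.
\end{lemma}
\begin{proof}
Let $T$ be the tree on $V+0$, rooted at $0$, in which the parent of $v$ is
$p(v)$, or $0$ if $p(v)$ is undefined. We define a colouring $c\colon V\to[k]$
that is injective on every $Q_v$, following the erasing order. When we reach
$v$, the set $N(C_v)$ is empty or contained in $Q_{p(v)}$, so its colours are
distinct. Give $v$ the colour of $u_v$ if $Q_v$ has the second form, and a
colour missing from $N(C_v)$ otherwise.

The sets $\rho(x)=\{(v,c(x))\mid x\in Q_v\}$ are then disjoint, and
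$(x,c(x))\in\rho(x)$. If $x\in Q_v$ and $v\neq x$, then
$x\in N(C_v)\subseteq Q_{p(v)}$. So passing to parents leads from any vertex of
$\rho(x)$ to $(x,c(x))$ within $\rho(x)$, and $\rho(x)$ is connected. Finally,
let $xy\in E$ with $x$ erased first, so that $x\in N(C_y)$. Either $x\in Q_y$
and $(y,c(x))\in\rho(x)$, or $x=u_y$ and $(p(y),c(y))\in\rho(x)$. In both cases
$\rho(x)$ contains a neighbour of $(y,c(y))$.
\end{proof}

\begin{lemma}\label{lem_loose}
Every minor $G$ of $T\Box K_k$ has a loose tree-decomposition of width at most
$k$.
\end{lemma}
\begin{proof}
We may assume that $T$ has an edge. Replace each edge $tt'$ of $T$ by a path
$t=s_0,s_1,\dots,s_k=t'$, and put
\[
F(s_j)=\{(t',i)\mid 1\leq i\leq j\}\cup\{(t,i)\mid j<i\leq k\}.
\]
Every original node $t$ receives $\{t\}\times[k]$, and the sets $F(s)$ satisfy
(L1) and (L2) for the graph $T\Box K_k$. Given a model $\rho$ of $G$, let
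$\chi(s)=\{x\in V\mid\rho(x)\cap F(s)\neq\emptyset\}$. These bags inherit (L1)
and (L2), because the sets $\rho(x)$ are connected and each edge of $G$ is
represented by an edge of the product. As the sets $\rho(x)$ are disjoint, we
have $|\chi(s)|\leq k$, and
$|\chi(s)\setminus\chi(s')|\leq|F(s)\setminus F(s')|=1$ for adjacent $s,s'$.
The last inequality gives (L3).
\end{proof}

\begin{lemma}\label{lem_helly}
For every tight bramble $\cB$ and every loose tree-decomposition $(T,\chi)$ of
$G$, some bag covers $\cB$.
\end{lemma}
\begin{proof}
For $B\in\cB$, the nodes whose bags meet $B$ form a subtree $T_B$, by (L1) and
(L2). Suppose that $T_B$ and $T_{B'}$ are disjoint. Then $B\cap B'=\emptyset$.
At most one edge $tt'$ of $T$ joins the two subtrees, and by (L2) every edge
between $B$ and $B'$ joins $\chi(t)\setminus\chi(t')$ to
$\chi(t')\setminus\chi(t)$. By (L3), the sets $B$ and $B'$ do not touch, a
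contradiction. So the subtrees intersect pairwise, and the Helly property
applies.
\end{proof}

\subsection{Tight brambles can be built greedily}\label{sec_greedy}

Recall that $V=\{1,\dots,n\}$, and put $\max\emptyset=0$. The \emph{residue} of
a set $Y\subseteq V$ is
\[
\res(Y)=\min\{\max R\mid Y\text{ reduces to }R\}.
\]
So $G$ is $k$-erasable exactly when $\res(V)=0$. The residue has three
immediate properties:
\begin{enumerate}
\item[(R1)] $\res(Y)$ is either $0$ or a vertex of $Y$;
\item[(R2)] if $Y$ reduces to $Y'$, then $\res(Y)\leq\res(Y')$;
\item[(R3)] $\res(Y)=\max\{\res(C)\mid C\text{ is a component of }Y\}$.
\end{enumerate}
Property (R3) holds because, by Observation~\ref{obs}(i), deletions in different
components do not affect each other.

A subset may have a larger residue than the whole set, but submodularity gives
a condition under which it does not.

\begin{lemma}\label{lem_shift}
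Let $X\subseteq W$. If $d(X)\leq d(Z)$ for all $Z$ with
$X\subseteq Z\subseteq W$, then $\res(X)\leq\res(W)$.
\end{lemma}
\begin{proof}
By \eqref{eq_sub}, every $P\subseteq W$ satisfies
$d(P\cap X)\leq d(P)+d(X)-d(P\cup X)\leq d(P)$. Suppose that a part $P$ of
$Y\subseteq W$ witnesses that a vertex $v\in X$ is erasable from $Y$. Applying
the inequality to $P$ and to $P-v$, we see that $P\cap X$ witnesses that $v$ is
erasable from $Y\cap X$. Hence, if $W$ reduces to $R$, then $X$ reduces to
$R\cap X$: make the same deletions, skipping those outside $X$.
\end{proof}

\begin{lemma}\label{lem_compare}
Let $S$ be a minimum-size cover of a family $\cB$ of connected sets, and let $C$
be a component of $V\setminus S$. Let $|S'|\leq k$, and let $C'$ be a component
of $V\setminus S'$ that touches every member of $\cB$ but does not touch $C$.
Then $\res(C)\leq\res\big(V\setminus(S'\cup C')\big)$.
\end{lemma}
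\begin{proof}
Put $W=C\cup(V\setminus N[C'])$ and $U=V\setminus(S'\cup C')$, so that
$U\subseteq W$. Like $C$, the set $W$ is disjoint from $C'$ and is joined to it
by at most one edge. In particular, $W$ contains no member of $\cB$.

Let $C\subseteq Z\subseteq W$. A member of $\cB$ that meets $N(C)$ also meets
$N[Z]$. Being connected and not contained in $Z$, it meets $N(Z)$. So
$(S\setminus N(C))\cup N(Z)$ covers $\cB$. As $N(C)\subseteq S$ and $S$ is
minimum, we get $d(C)\leq d(Z)$. By Lemma~\ref{lem_shift},
$\res(C)\leq\res(W)$.

Now let $U\subseteq Y\subseteq W$, so that $N(Y)\subseteq S'\cup C'$. If no edge
joins $Y$ to $C'$, then $N(Y)\subseteq S'$. Otherwise there is exactly one such
edge $xy$, with $x\in Y\cap S'$ and $y\in C'$, and $N(Y)\subseteq S'-x+y$.
Either way $d(Y)\leq k$. So $W$ reduces to $U$ by Observation~\ref{obs}(ii), and
$\res(W)\leq\res(U)$ by (R2).
\end{proof}

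\begin{lemma}\label{lem_greedy}
If $G$ is not $k$-erasable, then it has a tight bramble of order greater than
$k$.
\end{lemma}
\begin{proof}
Let $S$ be any set of at most $k$ vertices. By Observation~\ref{obs}(ii), $V$
reduces to $V\setminus S$, so $\res(V\setminus S)\geq\res(V)>0$. Let $\beta(S)$
be a component of $V\setminus S$ of largest residue. This residue is positive by
(R3), so by (R1) no other component has the same residue. Using (R3) again,
\begin{equation}\label{eq_strict}
\res\big(V\setminus(S\cup\beta(S))\big)<\res(\beta(S)).
\end{equation}
Moreover $|\beta(S)|\geq2$, since a one-vertex component of $V\setminus S$
reduces to $\emptyset$.

For $i=1,2,\dots$, let $S_i$ be a minimum-size cover of
$\{B_1,\dots,B_{i-1}\}$. If $|S_i|>k$, stop. Otherwise put $B_i=\beta(S_i)$. The
set $S_i$ meets all the earlier sets and misses $B_i$, so no set is repeated,
and the process stops. The resulting family has no cover of size at most $k$. It
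remains to show that its members touch pairwise.

Suppose not. Let $B_i$ be the first set that fails to touch an earlier one, and
let $B_j$ be the first set that $B_i$ does not touch. Then $B_j$ touches all of
$B_1,\dots,B_{i-1}$. So Lemma~\ref{lem_compare}, with
$(S,C,S',C')=(S_i,B_i,S_j,B_j)$, and \eqref{eq_strict} give
$\res(B_i)<\res(B_j)$. But $B_i$ also touches all of $B_1,\dots,B_{j-1}$, so the
same argument with $i$ and $j$ exchanged gives $\res(B_j)<\res(B_i)$. This is a
contradiction.
\end{proof}

\subsection{Tight brambles let the fugitive escape}\label{sec_escape}

\begin{lemma}\label{lem_escape}
If $G$ has a tight bramble of order greater than $k$, then $\avms(G)>k$.
\end{lemma}
\begin{proof}
For each $S$ with $|S|\leq k$, choose a member $B(S)$ of the bramble that is
disjoint from $S$, and an edge $e(S)\subseteq B(S)$. We claim that
$e(S')\in\fsp(S,e(S),S')$ for every move with $|S|,|S'|\leq k$.

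If $e(S')=e(S)$, this edge is disjoint from $S'$ and so is not cleared.
Otherwise, let $H=G[B(S)\cup B(S')]$, with the edge $xy$ deleted if the move is
a slide along $xy$. That edge meets both $S$ and $S'$, so it lies inside neither
$B(S)$ nor $B(S')$. As these two sets touch, $H$ is connected, and so it
contains a pathway from $e(S)$ to $e(S')$. Since $H$ has no vertex in
$S\cap S'$, this pathway is $(S,S')$-avoiding. The claim follows.

A fugitive that starts at $e(\emptyset)$ and goes to $e(S')$ whenever possible
is therefore never captured by a strategy of cost at most $k$.
\end{proof}

\subsection{Erasing orders give monotone strategies}\label{sec_strategy}

\begin{lemma}\label{lem_strategy}
If $G$ is $k$-erasable, then $\mavms(G)\leq k$.
\end{lemma}
\begin{proof}
Call a pair $(S,e)$ \emph{regular} if $e$ meets a component of $V\setminus S$ of
the form $C_v$. This component is unique, and we call it the \emph{territory}.
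It satisfies $N(C_v)\subseteq S$. At a regular pair, the searchers play as
follows:
\begin{enumerate}
\item[(a)] if $S\neq N(C_v)$, they remove the searcher on the least vertex of
$S\setminus N(C_v)$;
\item[(b)] if $S=N(C_v)$, they move to $Q_v$, by a placement on $v$ or a slide
from $u_v$ to $v$.
\end{enumerate}
At other pairs they make an arbitrary move. The initial pair $(\emptyset,e_1)$
is regular. Consider a regular pair $(S,e)$, the prescribed move $(S,S')$, and an
edge $e'\in\fsp(S,e,S')$.

All edges of an $(S,S')$-avoiding pathway starting at $e$ meet $C_v$. Indeed,
the first edge that does not would be entered through a junction in
$N(C_v)\setminus(S\cap S')$. Such a vertex exists only for a slide, and is then
$u_v$. The preceding edge would be $u_vv$, left through $u_v$, which is
forbidden. Hence $e'$ meets $C_v$. In case (a), the pair $(S',e')$ is therefore
regular, with the same territory.

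In case (b), the edges that meet $C_v$ but not $C_v-v$ are those between $v$ and
$S$. They are cleared, so the fugitive cannot stay on one. It cannot move to one
either. Each of them is contained in $Q_v$, except for $u_vv$ in the case of a
slide, and that edge would have to be entered through $u_v$, from an edge not
meeting $C_v$. So $e'$ meets a component of $C_v-v$. This component has the form
$C_w$, and it is a component of $V\setminus Q_v$ because
$N(C_v-v)\subseteq Q_v$ and $Q_v\cap C_v=\{v\}$. Thus $(S',e')$ is regular, with
a strictly smaller territory.

So all pairs in a play are regular, and at most $k$ searchers are used. The
territory never grows, and it shrinks after at most $k$ consecutive removals, so
the play ends. Finally, as the territories are nested, the one met by $e_i$ is
disjoint from $S_0\cup\dots\cup S_{i-1}$. This union contains both ends of every
edge cleared before step $i$, so the strategy is monotone.
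\end{proof}

\section{Discussion}

The greedy construction is not specific to mixed search. Give ``touch'' its
usual meaning, where one edge suffices, and call $v$ erasable when it lies in a
part $P$ with $d(P)<k$. An erasing order of $V$ then gives a tree-decomposition
of width less than $k$, with bags $N(C_v)+v$ on the tree of
Lemma~\ref{lem_minor}. In Section~\ref{sec_greedy},
Observation~\ref{obs}(ii) is replaced by the fact that $v$ is erasable from $Y$
whenever $v\in Y\cap S$, $N(Y)\subseteq S$ and $|S|\leq k$. The condition
$|\beta(S)|\geq2$ is dropped. With these changes, that section also proves the
hard direction of the theorem of Seymour and Thomas: a graph of treewidth at
least $k$ has a bramble of order greater than $k$.

It would be interesting to know which of the abstract duality theorems
of~\cite{AMNT,LMT,DO} can be proved in the same greedy way.

\end{document}
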